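\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{conj}{Conjecture}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Minkowski sums of star-shaped sets]{A short proof of volume monotonicity for Minkowski sums of star-shaped sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Write $A[k]$ for the $k$-fold Minkowski sum of a compact set $A\subset\R^d$. Bobkov, Madiman and Wang (2011) asked whether passing from $\frac1kA[k]$ to $\frac1{k+1}A[k+1]$ can decrease the volume. In high dimensions it can, but Fradelizi, L\'angi and Zvavitch (2022) ruled this out when $A$ is star-shaped and $k\ge\max\{2,(d-1)(d-2)\}$, and determined the cases of equality. We give a short proof of their theorem, equality cases included. It rests on a single double count, in which one summand is deleted from a canonical expansion of a point outside the sum. The proof works whenever $k+1\ge\binom d2$.
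\end{abstract}

\maketitle

\section{Introduction}

\parskip=4pt

For a compact set $A\subset\R^d$ and a positive integer $k$, let
\[
A[k]=\{a_1+\cdots+a_k : a_1,\ldots,a_k\in A\}.
\]
The averages $\frac1kA[k]$ lie in the convex hull $\conv A$, and they tend to it in the Hausdorff metric by results of Shapley, Folkman and Starr \cite{St} and of Emerson and Greenleaf \cite{EG}. The survey \cite{FMMZ2} is devoted to this phenomenon. Although the averages need not be nested, it was proposed in \cite{BMW} that their Lebesgue measure, denoted by $\vol$, behaves monotonically.

\begin{conj}[Bobkov--Madiman--Wang]\label{conj:BMW}
Every compact set $A\subset\R^d$ satisfies
\[
\vol\left(\frac1kA[k]\right)\le\vol\left(\frac1{k+1}A[k+1]\right)\qquad\text{for all }k\ge1.
\]
\end{conj}

Fradelizi, Madiman, Marsiglietti and Zvavitch \cite{FMMZ1,FMMZ2} confirmed this on the line and disproved it for $d\ge12$. The remaining dimensions are listed as open in \cite{FMMSZ}, where the corresponding question for $L_p$-sums is studied. A positive result is known for the following class of sets.

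\begin{defn}
A set $S\subset\R^d$ is \emph{star-shaped} if it has a point $p$ such that the segment $[p,q]$ lies in $S$ whenever $q\in S$.
\end{defn}

Fradelizi, L\'angi and Zvavitch \cite[Theorem~1]{FLZ} proved the next theorem for $k\ge\max\{2,(d-1)(d-2)\}$. Our purpose is to give it a simpler proof. As usual, $\dim S$ is the dimension of the affine hull of $S$.

\begin{thm}\label{thm:main}
Suppose that $S\subset\R^d$ is compact and star-shaped, where $d\ge2$, and that $k$ is a positive integer with $k+1\ge\binom d2$. Then
\[
\vol\left(\frac1kS[k]\right)\le\vol\left(\frac1{k+1}S[k+1]\right).
\]
The two sides are equal exactly when $\dim S<d$ or $\frac1kS[k]=\conv S$.
\end{thm}

This covers the whole range treated in \cite{FLZ}, since for every integer $d\ge 2$,
\[
(d-1)(d-2)+1-\binom d2=\frac{(d-2)(d-3)}2\ge0.
\]

The proof in \cite{FLZ}, the only earlier one we know, reduces the problem to a simplex. There the lattice cells are arranged in layers, consecutive layers are compared through a system of weights, and the resulting inequalities, whose constants vary with the layer, are combined by means of binomial identities and the volumes of truncated cubes. The equality case is deduced from a stability estimate.

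We borrow from \cite{FLZ} the reduction to a simplex and the use of translations by its vertices, and replace the computation by one observation about the points \emph{missed} by the sums. There are $k+1$ piecewise translations whose images of the set missed by $S[k]$ cover almost every point missed by $S[k+1]$ at least $k-d+2$ times. The resulting bound, Lemma~\ref{lem:main}, appears in another form inside the proof of \cite[Lemma~2]{FLZ}, so what is new is its proof. In particular, the wider range of $k$ comes only from a sharper estimate of the same constant. The device of deleting the $j$th term of a canonical representation was used for finite sumsets by Gyarmati, Matolcsi and Ruzsa \cite[Section~3]{GMR}. Our maps are also related to their cutting and translating of sumsets on the line \cite[Section~2]{GMR}, which underlies the case $d=1$ of Conjecture~\ref{conj:BMW}.

Section~\ref{sec:proof} contains the entire proof. Section~\ref{sec:remarks}, which is not needed for it, discusses sharpness and the role of star-shapedness.

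\section{Deleting a summand: the proof of Theorem~\ref{thm:main}}\label{sec:proof}

We write $o$ for the origin, and $\lfloor t\rfloor$ and $\{t\}$ for the integer and fractional parts of a real number $t$. Only one lemma is required.

\begin{lem}\label{lem:main}
Let $p_1,\ldots,p_d$ be a basis of $\R^d$, let $P=\conv\{o,p_1,\ldots,p_d\}$, and let $S\subset\R^d$ be a compact set containing the segments $[o,p_1],\ldots,[o,p_d]$. Then, for every $k\ge1$,
\begin{equation}\label{eq:holes}
(k-d+2)\vol\bigl((k+1)P\setminus S[k+1]\bigr)\le(k+1)\vol\bigl(kP\setminus S[k]\bigr).
\end{equation}
\end{lem}

\begin{proof}
We use coordinates with respect to $p_1,\ldots,p_d$. Let $H_m$ consist of the points of $mP\setminus S[m]$ with no integer coordinate; the points left out form a null set. By the \emph{expansion} of a point $x$ with positive non-integer coordinates we mean the ordered sum
\[
x=\underbrace{p_1+\cdots+p_1}_{\lfloor x_1\rfloor}+\{x_1\}p_1+\cdots+\underbrace{p_d+\cdots+p_d}_{\lfloor x_d\rfloor}+\{x_d\}p_d.
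\]
Call the $d$ terms $\{x_i\}p_i$ \emph{fractional}, and the others \emph{whole}. All terms belong to $S$, and so does $o$. Hence the expansion of a point of $H_m$ has at least $m+1$ terms.

For $j=1,\ldots,k+1$ we may therefore define $T_j:H_k\to\R^d$ by
\[
T_j(y)=y+p_i\quad\text{if the $j$th term of the expansion of $y$ is parallel to $p_i$.}
\]
This map cuts $H_k$ into at most $d$ Borel pieces and translates each of them, so
\begin{equation}\label{eq:image}
\vol(T_j(H_k))\le\vol(H_k).
\end{equation}

Now let $x\in H_{k+1}$. Its expansion has at least $k+2$ terms and ends with a fractional one. Thus at most $d-1$ of the first $k+1$ terms are fractional, and at least $k-d+2$ of them are whole.

Suppose that $j\le k+1$ and that the $j$th term is whole, say $p_i$. The point $y=x-p_i$ has positive non-integer coordinates with sum at most $k$, and $y\notin S[k]$ because $x\notin S[k+1]$. So $y\in H_k$. The expansion of $y$ is that of $x$ with the $j$th term deleted, and the term that moves into the $j$th place is $p_i$ or $\{x_i\}p_i$. Consequently $T_j(y)=x$.

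Every point of $H_{k+1}$ thus lies in at least $k-d+2$ of the $k+1$ sets $T_j(H_k)$. Together with (\ref{eq:image}), this gives
\[
(k-d+2)\vol(H_{k+1})\le\sum_{j=1}^{k+1}\vol(T_j(H_k))\le(k+1)\vol(H_k).\qedhere
\]
\end{proof}

To pass from simplices to $\conv S$ we use two standard facts: every convex polytope can be triangulated without new vertices \cite{DRS}, and volume is continuous on nonempty compact convex sets in the Hausdorff metric \cite[Section~1.8]{Sch}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\dim S<d$, both volumes vanish. So let $\dim S=d$, translate $S$ to be star-shaped about $o$, and put $K=\conv S$.

Let $P$ be a $d$-dimensional convex polytope that contains $o$ and has its vertices in $S$. Triangulate the facets of $P$ not containing $o$ without new vertices, and join the pieces to $o$. This dissects $P$ into simplices with disjoint interiors, to each of which Lemma~\ref{lem:main} applies. By summation, (\ref{eq:holes}) holds for $P$. Now $K$ is a Hausdorff limit of such polytopes, namely the convex hulls of finer and finer finite nets of $S$ containing $o$. For these, $\vol(K\setminus P)\to0$, so (\ref{eq:holes}) also holds with $K$ in place of $P$.

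Set $\delta_m=\vol(K)-\vol(\frac1mS[m])\ge0$, so that $\vol(mK\setminus S[m])=m^d\delta_m$, and let $u=\frac1{k+1}$. Dividing (\ref{eq:holes}) for $K$ by $(k+1)^{d+1}$, we get
\begin{equation}\label{eq:deficit}
\bigl(1-(d-1)u\bigr)\,\delta_{k+1}\le(1-u)^d\,\delta_k.
\end{equation}
By Taylor's formula and the hypothesis $\binom d2u\le1$,
\[
0<(1-u)^d\le1-du+\binom d2u^2\le1-(d-1)u.
\]
Here the middle inequality is strict if $d\ge3$, and the last one is strict if $d=2$. Hence (\ref{eq:deficit}) says that $\delta_{k+1}\le q\,\delta_k$ with $0<q<1$. It follows that $\delta_{k+1}\le\delta_k$, with equality if and only if $\delta_k=0$. Finally, $K\setminus\frac1kS[k]$ is relatively open in the $d$-dimensional convex set $K$, so its volume $\delta_k$ is zero if and only if it is empty.
\end{proof}

\section{Further remarks and a question}\label{sec:remarks}

\begin{rem}
Inequality (\ref{eq:holes}) for $K=\conv S$ was obtained with no restriction on $k$. It shows that for every compact star-shaped set $S\subset\R^d$, $d\ge2$, the sequence
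\[
\binom k{d-1}^{-1}\vol\bigl(k\conv S\setminus S[k]\bigr),\qquad k\ge d-1,
\]
is non-increasing. In the plane this is sharp. For $S=[o,e_1]\cup[o,e_2]$, with $e_1,e_2$ the standard basis, the missed set consists of $k$ triangles of area $\frac12$, and the sequence is constant.
\end{rem}

\begin{rem}
Star-shapedness saves exactly one fractional term. For an arbitrary nonempty compact set $A\subset\R^d$, $d\ge1$, the same argument yields
\begin{equation}\label{eq:general}
(k-d+1)\vol\bigl((k+1)\conv A\setminus A[k+1]\bigr)\le(k+1)\vol\bigl(k\conv A\setminus A[k]\bigr).
\end{equation}
To see this, place $A$ in the hyperplane $\R^d\times\{1\}$, and let $P$ be a $d$-simplex with vertices in $A$. These vertices form a basis of $\R^{d+1}$, and the coordinates of a point of $mP$ add up to $m$. If none of them is an integer, the expansion of the point automatically has at least $m+1$ terms, of which $d+1$ are fractional. The rest of the proof of Lemma~\ref{lem:main} needs only the whole terms to lie in the set. It gives (\ref{eq:general}) with $P$ in place of $\conv A$, volumes being $d$-dimensional, and we conclude by triangulation and approximation.

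For $d=1$, (\ref{eq:general}) is the case of Conjecture~\ref{conj:BMW} proved in \cite{FMMZ1,FMMZ2}. For $d\ge2$ it replaces $1-(d-1)u$ in (\ref{eq:deficit}) by $1-du$. This is less than $(1-u)^d$, so monotonicity does not follow.
\end{rem}

\begin{rem}
For each fixed $k\ge2$, counterexamples to the inequality of Conjecture~\ref{conj:BMW} in high dimensions are given in \cite{FMMZ2}, and they are star-shaped, as noted in \cite{FLZ}. The lower bound on $k$ in Theorem~\ref{thm:main} must therefore grow with $d$. We do not know whether a bound linear in $d$ suffices.
\end{rem}

\end{document}
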